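\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\G}{\Gamma}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Zm}{\mathbb{Z}/m}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\scR}{\mathscr{R}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ap}{\mathrm{Ap}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\ovI}{\overline{I}}
\newcommand{\wS}{\widehat{S}}
\newcommand{\wL}{\widehat{L}}

\begin{document}

\title{Monomial curves with the largest number of equations}
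\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of minimal relations of a numerical semigroup with multiplicity $m$ and $e+1$ generators is bounded by a theorem of Elias, Robbiano and Valla. Moscariello and Sammartano asked for which pairs $(e,m)$ this bound is attained. We answer the question for all but finitely many pairs, including all those with $m\geq 134$: the bound is attained if and only if $e$ reaches a threshold determined by the Sidon sets of $\Zm$. We also show that the bound has the correct order of magnitude whenever $m$ is at most polynomial in $e$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G\subseteq\NN$ be a numerical semigroup, minimally generated by $m=g_0<g_1<\cdots<g_e$, and let $\rho(\G)$ be the cardinality of a minimal presentation of $\G$. Equivalently, $\rho(\G)$ is the number of equations of the monomial curve $t\mapsto(t^{g_0},\ldots,t^{g_e})$. We have $\rho(\G)\leq 3$ when $e\leq 2$ by a theorem of Herzog \cite{Herzog}, whereas Bresinsky \cite{Bresinsky} found semigroups with $e=3$ and $\rho(\G)$ arbitrarily large. For $3\leq e<m$, one is thus led to consider
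$$
\scR(e,m)=\max\big\{\rho(\G)\,:\,\G\text{ has multiplicity $m$ and $e+1$ minimal generators}\big\},
$$
see \cite[Question 7.2]{EHOOPK} and \cite[Problem 2]{Survey}.

The general upper bound for this number is due to Elias, Robbiano and Valla \cite[Theorem 5.1]{ERV}. Define integers $r\geq 2$ and $s\geq 0$ by
\begin{equation}\label{EqRS}
\binom{e+r-1}{r-1}\leq m<\binom{e+r}{r},\qquad s=m-\binom{e+r-1}{r-1}.
\end{equation}
Then
$$
\scR(e,m)\leq\scC(e,m):=\binom{e+r-1}{r}+s^{\langle r\rangle}-s,
$$
where $s^{\langle r\rangle}$ is Macaulay's bound for the growth of a Hilbert function. The bound holds for all Cohen-Macaulay local rings of codimension $e$ and multiplicity $m$, and it is optimal in that class. For semigroups, Moscariello and Sammartano posed the following problem \cite[Problem 4]{Survey}.

\begin{question}\label{QueSharp}
For which pairs $(e,m)$ do we have $\scR(e,m)=\scC(e,m)$?
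\end{question}

The answer was known at the two extremes. Equality holds for $m-e\leq 3$ by \cite{RGS}, and for $m-e\leq 6$ by \cite[Theorem 3.3]{MS}. The main result of \cite{MS} states that equality holds when $m-e$ is fixed and $e\gg0$, and that it fails when $e$ is fixed and $m\gg0$. Between these regimes the question was open. Already for $m-e=7$, equality was known to hold for $e\geq 9$ and to fail for $e\leq 5$, with the values $e=6,7,8$ not covered \cite[Section 2]{Survey}.

Our answer involves two additive invariants of $\Zm$. A subset $B\subseteq\Zm$ is a \emph{Sidon set} if $|B+B|=\binom{|B|+1}{2}$, that is, if distinct unordered pairs of elements, with repetitions allowed, have distinct sums. Let $\sigma(m)$ be the largest cardinality of a Sidon set in $\Zm$, and let
$$
\tau(m)=\max\big\{|B'+B'|\,:\,B'=B\cup\{y\},\ B\subseteq\Zm\text{ Sidon},\ |B|=\sigma(m),\ y\in\Zm\big\}.
$$

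\begin{thm}\label{TheoremCriterion}
Let $3\leq e<m$. Assume that $m\geq134$, or $e\geq 12$, or $m<\binom{e+2}{2}$. Then
$$
\scR(e,m)=\scC(e,m)\quad\text{if and only if}\quad m-e\leq\tau(m)-\sigma(m).
$$
\end{thm}

Only finitely many pairs are excluded by the assumption, see Remark \ref{RemarkExceptions}. The theorem shows that the transition takes place when $m$ is linear in $e$.

\begin{cor}\label{CorThreshold}
Let $3\leq e<m$.
\begin{enumerate}
\item If $m\geq134$ and $e<\frac m2-\sqrt m$, then $\scR(e,m)<\scC(e,m)$.
\item Fix $\varepsilon>0$. If $m\gg0$ and $e\geq(\frac34+\varepsilon)m$, then $\scR(e,m)=\scC(e,m)$.
\item Let $m=q^2+q+1$ with $q\geq2$, and let $e=\frac{m-1}{2}$. Then $\scR(e,m)=\scC(e,m)$ if and only if $\Zm$ contains a perfect difference set, that is, a Sidon set with $q+1$ elements.
\end{enumerate}
\end{cor}

Perfect difference sets exist when $q$ is a prime power \cite{Singer}, so the constant $\frac12$ in (1) is optimal. Part (3) also shows that Sidon sets cannot be removed from the answer: Question \ref{QueSharp} contains the classical problem of the existence of cyclic projective planes.

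Although the bound $\scC(e,m)$ is rarely attained, it gives the order of magnitude of $\scR(e,m)$ when $m$ is bounded by a polynomial in $e$.

\begin{thm}\label{TheoremOrder}
For each $r\geq2$ there are constants $c_r,c'_r>0$ such that, for all $3\leq e<m$ satisfying \eqref{EqRS},
$$
c_r\big(e^r+m^{1+\frac1r}\big)\leq\scR(e,m)\leq\scC(e,m)\leq c'_r\big(e^r+m^{1+\frac1r}\big).
$$
\end{thm}

We follow the method introduced by Caviglia, Moscariello and Sammartano \cite{CMS} to bound Betti numbers in terms of the width $g_e-g_0$. They attach to $\G$ an artinian monomial ideal, and show that the arithmetic of $\G$ forces certain pure powers into the corresponding lexsegment ideal. The syzygies are then controlled by a hyperplane section. In Section \ref{SectionLex} we use their hyperplane section formula in the opposite direction: if $\rho(\G)=\scC(e,m)$, then certain pure powers must stay outside the lexsegment ideal. Since the width is now arbitrary, their constraint on the Hilbert-Samuel function is not available, and in Section \ref{SectionResidues} we replace it with a count of residue classes. The two ingredients are combined in Section \ref{SectionCriterion}. Theorem \ref{TheoremOrder} is proved in Section \ref{SectionOrder}.

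The study of $\scR(e,m)$ through Hilbert functions of artinian algebras comes from \cite{MS}, which is the closest earlier work. Sets with distinct sums were used to prescribe Ap\'ery sets by Eliahou and Fromentin \cite{EF}, in connection with Wilf's conjecture.

\section{Preliminaries}\label{SectionPreliminaries}

We collect here the notation and the known results that we need. Let $\Bbbk$ be a field, $S=\Bbbk[x_1,\ldots,x_e]$ and $\mm=(x_1,\ldots,x_e)$. We write $\mu$ for the minimal number of generators, $b_i$ for the Betti numbers, $\ell$ for the length, and $\HF$ for the Hilbert function. For a monomial ideal $J$, we denote by $\Delta(J)$ the set of monomials not in $J$. This set is closed under taking divisors.

The Ap\'ery set $\Ap(\G)=\{\gamma\in\G:\gamma-m\notin\G\}$ contains exactly one element of each residue class modulo $m$. The monomials $t^\gamma$ with $\gamma\in\Ap(\G)$ form a basis of $\Bbbk[\G]/(t^m)$. Let $\ovI_\G\subseteq S$ be the kernel of the surjection $S\to\Bbbk[\G]/(t^m)$ given by $x_i\mapsto t^{g_i}$. Since $t^m$ is a non-zerodivisor, we have $\rho(\G)=\mu(\ovI_\G)$, cf. \cite[Section 2]{CMS}.

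For a homogeneous ideal $J$, let $\Lex(J)$ be the lexsegment ideal with the same Hilbert function, where $x_1>\cdots>x_e$. By Macaulay's theorem, $\Lex(J)$ has at least as many minimal generators as $J$ in each degree. An ideal is very compressed if it lies between two consecutive powers of $\mm$. For each $m\geq1$ there is a unique very compressed lexsegment ideal $\cV(e,m)\subseteq S$ of colength $m$, and $\cV(e,m+1)\subseteq\cV(e,m)$. For $m>e$ we have $\mu(\cV(e,m))=\scC(e,m)$.

\begin{thm}[Valla]\label{ThmValla}
If $J\subseteq S$ is a homogeneous ideal of colength $m$, then $b_i(S/J)\leq b_i(S/\cV(e,m))$ for all $i$.
\end{thm}

\begin{proof}
See \cite[Theorem 4]{Valla} when $J\subseteq\mm^2$, and \cite[Theorem 3.7]{CS} or \cite[Theorem 2.2]{CMS} in general.
\end{proof}

\begin{thm}[Gotzmann]\label{ThmGotzmann}
Let $J,L\subseteq S$ be ideals generated in degree $d$, with $L$ lexsegment. If the Hilbert functions of $S/J$ and $S/L$ agree in degrees $d$ and $d+1$, then they agree in all degrees.
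\end{thm}

\begin{proof}
This is the persistence theorem \cite[Theorem 4.3.3]{BH}.
\end{proof}

Let $\wS=S/(x_e)$, and denote by $\wL$ the image in $\wS$ of an ideal $L$. If $e\geq 2$ and $L\subseteq\mm$ is a lexsegment ideal of finite colength, then by \cite[proof of Lemma 4.2]{CMS} we have
\begin{equation}\label{EqHyperplane}
b_i^S(L)=b_i^{\wS}(\wL)+\ell(\wS/\wL)\binom{e-1}{i}\qquad\text{for all }i\geq0.
\end{equation}

Given $3\leq e<m$, the integers $r,s$ are always those of \eqref{EqRS}. We also define $k$ by
\begin{equation}\label{EqK}
\binom{k+r-1}{r}\leq s<\binom{k+r}{r},\qquad 0\leq k\leq e-1.
\end{equation}
Thus $\Delta(\cV(e,m))$ contains all monomials of degree $r$ in the last $k$ variables. When $r=2$, that is, when $m<\binom{e+2}{2}$, we write $s=m-e-1=\binom{k+1}{2}+j$ with $0\leq j\leq k$. In this case
\begin{equation}\label{EqC2}
\scC(e,m)=\binom{e+1}{2}+\binom{k+2}{3}+\binom{j+1}{2}-s.
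\end{equation}

\section{Ap\'ery sets, monomial ideals, and residue classes}\label{SectionResidues}

Suppose that a residue $a_i\in\Zm$ is assigned to each variable $x_i$. The \emph{class} of a Laurent monomial $x_1^{\alpha_1}\cdots x_e^{\alpha_e}$ is then $\sum\alpha_ia_i\in\Zm$.

\begin{definition}
Let $J_\G\subseteq S$ be the initial ideal of $\ovI_\G$ with respect to a fixed monomial order. We assign to $x_i$ the residue of $g_i$ modulo $m$.
\end{definition}

\begin{lemma}\label{LemmaJG}
We have $J_\G\subseteq\mm^2$ and $\rho(\G)\leq\mu(J_\G)$. Each element of $\Zm$ is the class of exactly one monomial of $\Delta(J_\G)$.
\end{lemma}

\begin{proof}
The inclusion holds because the generators $g_i$ are minimal, and the inequality holds because a Gr\"obner basis is a generating set. The monomials of $\Delta(J_\G)$ map to a basis of $\Bbbk[\G]/(t^m)$. Hence they map bijectively onto the elements $t^\gamma$ with $\gamma\in\Ap(\G)$.
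\end{proof}

The next lemma is a converse, and it is our source of examples.

\begin{lemma}\label{LemmaRealization}
Assign to each variable $x_i$ a residue $a_i\in\Zm$ and a real weight $w_i>0$. Assume that each class contains a unique monomial of least weight, and that the set $\Delta$ of these $m$ monomials contains all the variables. Then $\Delta=\Delta(J)$ for a monomial ideal $J$, and $J=\ovI_\G$ for a numerical semigroup $\G$ with multiplicity $m$ and $e+1$ minimal generators. In particular, $\scR(e,m)\geq\mu(J)$.
\end{lemma}

\begin{proof}
If a monomial is not the lightest of its class, then neither are its multiples. So $\Delta=\Delta(J)$ for a monomial ideal $J\subseteq\mm^2$ of colength $m$.

For $N\gg0$, choose integers $g_i>m$ with residue $a_i$ and $|g_i-Nw_i|\leq m$. Let $\G=\langle m,g_1,\ldots,g_e\rangle$, and let $g(u)$ be the degree of a monomial $u$ when $\deg x_i=g_i$. Let $u$ be one of the finitely many minimal generators of $J$, and let $v\in\Delta$ have the same class. Since $u$ is heavier than $v$ and $N$ is large, $g(u)-g(v)$ is a positive multiple of $m$. Thus $g(u)\notin\Ap(\G)$, that is, $u\in\ovI_\G$.

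We obtain $J\subseteq\ovI_\G$, and equality holds because both ideals have colength $m$. Finally, $J\subseteq\mm^2$ implies that no generator of $\G$ is redundant.
\end{proof}

We now derive the constraint on $J_\G$. It extends the classical count of differences in a Sidon set.

\begin{prop}\label{PropPacking}
Let $V$ be a set of variables, and let $U\subseteq\Delta(J_\G)$ be a subset closed under taking divisors. Assume that $xu\in\Delta(J_\G)$ for all $x\in V$ and $u\in U$. Then
$$
m\geq|U|+\sum_{x\in V}\#\{u\in U\,:\,x\nmid u\}.
$$
\end{prop}

\begin{proof}
The right hand side is the number of distinct Laurent monomials $u/x$ with $u\in U$ and $x\in V\cup\{1\}$. Suppose that $u/x$ and $u'/x'$ have the same class. Then $ux'$ and $u'x$ are monomials of $\Delta(J_\G)$ with the same class, so they are equal by Lemma \ref{LemmaJG}. Therefore $u/x=u'/x'$.
\end{proof}

\section{Ideals attaining the bound}\label{SectionLex}

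In this section we forget about semigroups, and study arbitrary monomial ideals of colength $m$ with $\scC(e,m)$ generators.

For a lexsegment ideal $L\subseteq\mm$ of finite colength, let $\ell_i(L)$ be the number of monomials of $\Delta(L)$ in the variables $x_1,\ldots,x_i$. Thus $\ell_0(L)=1$, $\ell_e(L)=\ell(S/L)$, and the other $\ell_i(L)$ are the colengths of the successive hyperplane sections of $L$.

\begin{lemma}\label{LemmaSections}
Let $L\subseteq\mm$ be a lexsegment ideal of colength $m$, and let $\cV=\cV(e,m)$. Then
$$
\mu(L)=\ell_0(L)+\cdots+\ell_{e-1}(L)\qquad\text{and}\qquad\ell_i(L)\leq\ell_i(\cV)\ \text{ for all }i.
$$
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=1$ being clear. The ideal $\wL$ is lexsegment, so the first formula follows from \eqref{EqHyperplane} with $i=0$.

Taking $i=e-1$ in \eqref{EqHyperplane} gives $b_e(S/L)=\ell_{e-1}(L)$, and likewise for $\cV$. By Theorem \ref{ThmValla}, the colength $m'$ of $\wL$ is then at most that of $\widehat{\cV}$. The latter ideal is very compressed and lexsegment, hence $\widehat{\cV}\subseteq\cV(e-1,m')$. For $i\leq e-1$, induction yields
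$$
\ell_i(L)=\ell_i(\wL)\leq\ell_i(\cV(e-1,m'))\leq\ell_i(\widehat{\cV})=\ell_i(\cV).
$$
For $i=e$ both sides equal $m$.
\end{proof}

\begin{thm}\label{ThmRigidity}
Let $3\leq e<m$, and let $J\subseteq S$ be a monomial ideal of colength $m$ with $\mu(J)=\scC(e,m)$. Then $J\subseteq\mm^r$, and there is a set $K$ of $k$ variables such that $\Delta(J)$ contains all monomials of degree $r$ in $K$.
\end{thm}

\begin{proof}
Let $L=\Lex(J)$ and $\cV=\cV(e,m)$. We have $\mu(J)\leq\mu(L)\leq\mu(\cV)=\mu(J)$. Therefore $J$ and $L$ have the same number of minimal generators in each degree, and Lemma \ref{LemmaSections} gives $\ell_i(L)=\ell_i(\cV)$ for all $i$. We use this to find pure powers outside $L$.

First, $\ell_1(L)=\ell_1(\cV)=r$, so $x_1^{r-1}\notin L$. By the lexsegment property $L\subseteq\mm^r$, and hence $J\subseteq\mm^r$.

Next, we may assume $k\geq1$. Let $i=e-k+1$. Since $x_i^r\notin\cV$, the number $\ell_i(L)=\ell_i(\cV)$ exceeds the number of monomials of degree less than $r$ in $x_1,\ldots,x_i$. It follows that $\Delta(L)$ contains a monomial of degree $r$ in these variables. By the lexsegment property, it contains $x_i^r$ and all monomials of degree $r$ in $x_i,\ldots,x_e$.

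Let $J'$ and $L'$ be the ideals generated by the components of degree $r$ of $J$ and $L$. We have just shown that $\dim S/L'\geq k$. The number of minimal generators of $J$ in degree $r+1$ is $\HF(S/J',r+1)-\HF(S/J,r+1)$, and similarly for $L$. So $S/J'$ and $S/L'$ have the same Hilbert function in degrees $r$ and $r+1$. By Theorem \ref{ThmGotzmann}, we get $\dim S/J'\geq k$. As $J'$ is a monomial ideal, there is a set $K$ of $k$ variables such that no monomial in $K$ belongs to $J'$.
\end{proof}

For $r=2$ we also describe the remaining monomials.

\begin{prop}\label{PropQuadrics}
Assume $r=2$. Let $J\subseteq\mm^2$ be a monomial ideal of colength $m$ such that $\Delta(J)$ contains all quadratic monomials in a set $K$ of $k$ variables. Let $X$ be the set of the other $j$ monomials of degree at least $2$ in $\Delta(J)$. Consider the condition
\begin{equation}\label{EqStar}
X\subseteq\{zx\,:\,x\in K\cup\{z\}\}\quad\text{for some variable }z\notin K.
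\end{equation}
If \eqref{EqStar} holds, then $\mu(J)=\scC(e,m)$. The converse is true if $j\geq2$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the set of monomials of degree at least $3$, other than the cubics in $K$, whose proper divisors all lie in $\Delta(J)$. A monomial of degree at least $2$ with all proper divisors in $\Delta(J)$ is either a minimal generator of $J$ or one of the $s$ monomials of degree at least $2$ in $\Delta(J)$. Hence
$$
\mu(J)=\binom{e+1}{2}+\binom{k+2}{3}+|\mathcal B|-s.
$$
By \eqref{EqC2}, we have $\mu(J)=\scC(e,m)$ if and only if $|\mathcal B|=\binom{j+1}{2}$.

Call $u/x$ a facet of $u$ if $x$ is a variable dividing $u$. Each $u\in\mathcal B$ has a facet in $X$. If it has exactly one, then $u$ is a pure power or $u=zx^2$ with $z\notin K$ and $x\in K$. In both cases $u$ is determined by that facet, so there are at most $j$ such monomials. Every other $u\in\mathcal B$ is the least common multiple of two elements of $X$, so there are at most $\binom j2$ of them. Thus $|\mathcal B|\leq\binom{j+1}{2}$.

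If \eqref{EqStar} holds, then $\mathcal B$ contains the $\binom{j+1}{2}$ cubics $zxx'$ with $zx,zx'\in X$, and equality follows.

Conversely, assume that equality holds and $j\geq2$. Then each element of $X$ is a pure power or has the form $zx$ with $z\notin K$ and $x\in K$. Moreover, any two elements of $X$ are facets of a common monomial of $\mathcal B$. This is impossible for two distinct pure powers of degree at least $2$. So $X$ contains a quadric, and hence consists of quadrics. If two of them involved distinct variables $z,z'\notin K$, then $zz'$ would properly divide an element of $\mathcal B$. This would give $zz'\in X$, which is not of the allowed form. Therefore \eqref{EqStar} holds.
\end{proof}

\section{Proof of the criterion}\label{SectionCriterion}

By Lemma \ref{LemmaJG} and Theorem \ref{ThmValla}, if $\rho(\G)=\scC(e,m)$ then $\mu(J_\G)=\scC(e,m)$, so the results of Section \ref{SectionLex} apply to $J_\G$. We begin by showing that the case $r\geq3$ can occur only for small parameters.

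\begin{prop}\label{PropLargeR}
If $r\geq3$ and $\scR(e,m)=\scC(e,m)$, then $e\leq11$ and $m\leq133$.
\end{prop}

\begin{proof}
Choose $\G$ with $\rho(\G)=\scC(e,m)$, and let $K$ be given by Theorem \ref{ThmRigidity} for $J_\G$. Set
$$
P=\binom{e+r-3}{r-1},\qquad Q=\binom{e+r-3}{r-2}.
$$
Then $(e-1)Q=(r-1)P$ and $m=\binom{e+r-2}{r-2}+P+Q+s$.

We apply Proposition \ref{PropPacking} twice. First, let $V$ consist of all the variables and $U$ of all monomials of degree at most $r-2$. We get $m\geq\binom{e+r-2}{r-2}+eQ$, that is,
\begin{equation}\label{EqFirst}
s\geq(r-2)P.
\end{equation}
In particular $k\geq1$. Second, let $V=K$, and enlarge $U$ by the monomials of degree $r-1$ in $K$. We get
\begin{equation}\label{EqSecond}
s+P\geq\binom{k+r-2}{r-1}+k\binom{k+r-3}{r-1}+(k-1)Q.
\end{equation}
We compare these inequalities with the upper bound for $s$ in \eqref{EqK}.

\smallskip
\emph{Case $r=3$.} Here $P=\binom e2$, $Q=e$, and \eqref{EqSecond} reads
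$$
s+\binom e2\geq\frac{k(k^2+1)}{2}+(k-1)e.
$$
Assume by contradiction that $k\geq6$. If $e\leq2k-1$, then $\binom e2\leq(k-1)e$, so
$$
s-\binom{k+3}{3}\geq\frac{k(k^2+1)}{2}-\binom{k+3}{3}=\frac{k^3-3k^2-4k-3}{3}>0.
$$
If $e\geq2k$, then using \eqref{EqFirst} we find
$$
2s-2\binom{k+3}{3}\geq\frac{k(k^2+1)}{2}+2k(k-1)-2\binom{k+3}{3}=\frac{k^3-31k-12}{6}>0.
$$
Both conclusions contradict \eqref{EqK}. So $k\leq5$ and $\binom e2\leq s\leq55$. It follows that $e\leq11$ and $m\leq\binom{13}{2}+55=133$.

\smallskip
\emph{Case $r\geq4$.} By \eqref{EqFirst} and \eqref{EqK}, we have $s+P\leq\frac{r-1}{r-2}s<\frac{r-1}{r-2}\binom{k+r}{r}$. Since $e\geq k+1$, we also have $Q\geq\binom{k+r-2}{r-2}$. Dividing \eqref{EqSecond} by $\binom{k+r-2}{r-2}$ yields
\begin{equation}\label{EqRational}
\frac{(k+r)(k+r-1)}{r(r-2)}>\frac{k}{r-1}\cdot\frac{k^2+r-2}{k+r-2}+k-1.
\end{equation}
Assume by contradiction that $k\geq4$. The polynomial $(r-3)k^2-3(r-2)k+r(r-2)$ is increasing in $k$ in this range, and its value at $k=4$ is $(r+6)(r-4)\geq0$. This means that $\frac{k^2+r-2}{k+r-2}\geq\frac{3k}{r}$. As $\frac{3}{r-1}\geq\frac{2}{r-2}$, the right hand side of \eqref{EqRational} is at least $\frac{2k^2}{r(r-2)}+k-1$. Clearing denominators, we obtain
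$$
2r^2-3r>k^2+k(r^2-4r+1)\geq4r^2-16r+20.
$$
This gives $(2r-5)(r-4)<0$, a contradiction.

Thus $k\leq3$, and $(r-2)P\leq s<\binom{r+3}{3}$. If $e\geq5$, then $(r-2)P\geq(r-2)\binom{r+2}{3}\geq\binom{r+3}{3}$, which is impossible. If $e=4$, the inequality $(r-2)\binom{r+1}{2}<\binom{r+3}{3}$ forces $r\leq5$, so $m<\binom95=126$. If $e=3$, then $k\leq2$, and the inequality $(r-2)r<\binom{r+2}{2}$ forces $r\leq7$, so $m<\binom{10}{7}=120$.
\end{proof}

To treat the case $r=2$, we first rewrite the inequality of Theorem \ref{TheoremCriterion}. Let $\sigma=\sigma(m)$ and $\tau=\tau(m)$. The differences of distinct elements of a Sidon set are distinct, so
\begin{equation}\label{EqSidon}
\sigma(\sigma-1)\leq m-1.
\end{equation}
Given a Sidon set $B$ and $y\in\Zm$, a \emph{new sum} is an element $y+b\notin B+B$ with $b\in B\cup\{y\}$. Let $\nu$ be the largest possible number of new sums when $|B|=\sigma$, so that
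$$
\tau-\sigma=\binom{\sigma}{2}+\nu.
$$
We have $\nu\leq\sigma$, since otherwise some $B\cup\{y\}$ would be a larger Sidon set. We also have $\nu\geq1$, since \eqref{EqSidon} and $m\geq4$ imply that $B+B\neq\Zm$. When $r=2$ we have $m-e=\binom{k+1}{2}+j+1$ with $0\leq j\leq k$, and therefore
\begin{equation}\label{EqRewrite}
m-e\leq\tau-\sigma\quad\Longleftrightarrow\quad k+1<\sigma,\ \text{ or }\ k+1=\sigma\text{ and }j+1\leq\nu.
\end{equation}

\begin{prop}\label{PropNecessary}
If $r=2$ and $\scR(e,m)=\scC(e,m)$, then $m-e\leq\tau-\sigma$.
\end{prop}

\begin{proof}
Choose $\G$ and $K$ as in the previous proof. Let $B$ consist of $0$ and the classes of the variables in $K$. The monomials of degree at most $2$ in $K$ lie in $\Delta(J_\G)$, so they have distinct classes. Hence $B$ is a Sidon set with $k+1$ elements. By \eqref{EqRewrite}, we may assume that $k+1=\sigma$, and we must prove that $\nu\geq j+1$. This is clear for $j=0$.

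If $j\geq2$, then \eqref{EqStar} holds by Proposition \ref{PropQuadrics}. Let $y$ be the class of $z$. The classes of $z$ and of the monomials in $X$ are $j+1$ distinct new sums.

Finally, let $j=1$, so that $k\geq1$. Let $\Phi$ be the complement of $B+B$ in $\Zm$. We have $|\Phi|=m-\binom{k+2}{2}=e-k+1\geq2$, and also $|\Phi|\geq\binom k2$ by \eqref{EqSidon}. There are $(k+1)|\Phi|$ pairs $(y,b)\in\Zm\times B$ with $y+b\in\Phi$, and all of them have $y\notin B$. If $\nu=1$, then each $y$ occurs at most once, so
$$
(k+1)|\Phi|\leq m-k-1=|\Phi|+\binom{k+1}{2}.
$$
This gives $|\Phi|\leq\frac{k+1}{2}$, contradicting $|\Phi|\geq\max\{2,\binom k2\}$.
\end{proof}

\begin{prop}\label{PropSufficient}
If $3\leq e<m$ and $m-e\leq\tau-\sigma$, then $\scR(e,m)=\scC(e,m)$.
\end{prop}

\begin{proof}
Since $\tau\leq m$, we have $\sigma\leq e$. Then $m-e\leq\binom{\sigma+1}{2}\leq\binom{e+1}{2}$, so $r=2$. By \eqref{EqRewrite}, there exist a Sidon set $B$ with $k+1$ elements and an element $y$ with at least $j+1$ new sums. Indeed, when $k+1<\sigma$ we can take for $B\cup\{y\}$ a Sidon set with $k+2$ elements.

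We may assume that some new sum is $y+b$ with $b\in B$. This is automatic if $j\geq1$, and if $j=0$ we can change $y$, because $B+B\neq\Zm$. After translating $B$ and $y$ by $-b$, we have $0\in B$ and $y\notin B+B$.

Assign the nonzero elements of $B$ to the variables of $K=\{x_1,\ldots,x_k\}$, and assign $y$ to $z=x_{k+1}$. Choose a set $X$ of $j$ monomials $zx$, with $x\in K\cup\{z\}$, whose classes are new sums. The monomials of degree at most $2$ in $K$, the variable $z$, and the monomials of $X$ have distinct classes. Their number is $\binom{k+2}{2}+1+j=m-(e-k-1)$. Assign the $e-k-1$ unused classes to $x_{k+2},\ldots,x_e$. Let $\Delta$ consist of $1$, all the variables, the quadrics in $K$, and $X$. It contains one monomial of each class.

Give weight $1$ to the variables of $K$, weight $1.1$ to $z$, and weight $1.5$ to the other variables. The monomials of $\Delta$ have weight at most $2.2$, and those of $\Delta\setminus X$ have weight at most $2$. A monomial outside $\Delta$ has weight at least $2.5$, unless it is a quadric $zx\notin X$ with $x\in K\cup\{z\}$. Such a quadric has weight at least $2.1$, and its class is not the class of an element of $X$, because the variables have distinct classes.

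So each monomial of $\Delta$ is the unique lightest one in its class. By Lemma \ref{LemmaRealization} and Proposition \ref{PropQuadrics}, there is a semigroup with the required invariants and $\scC(e,m)$ minimal relations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremCriterion}]
The inequality is sufficient by Proposition \ref{PropSufficient}. Conversely, suppose that $\scR(e,m)=\scC(e,m)$. Each of the three assumptions implies $r=2$, the first two by Proposition \ref{PropLargeR}. We conclude by Proposition \ref{PropNecessary}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorThreshold}]
(1) By \eqref{EqSidon} we have $\sigma\leq\sqrt m+\frac12$, so $\tau-\sigma\leq\binom\sigma2+\sigma\leq\frac m2+\sqrt m<m-e$.

(2) For each prime $p$, Singer's theorem \cite{Singer} provides $p+1$ integers in $[0,p^2+p]$ with distinct pairwise sums. They form a Sidon set in $\Zm$ if $2(p^2+p)<m$. By the prime number theorem $\sigma\geq(1-o(1))\sqrt{m/2}$, hence $\tau-\sigma\geq(\frac14-o(1))m$.

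(3) Here $r=2$, $k=q$ and $j=0$. By \eqref{EqRewrite}, equality holds if and only if $\sigma\geq q+1$.
\end{proof}

\begin{example}
Let $m-e=7$ and $e\geq 6$, so that $k=3$ and $j=0$. The set $\{0,1,4,6\}$ is Sidon in $\Zm$ for every $m\geq13$. Hence $\scR(e,e+7)=\binom{e+1}{2}+4$ for all $e\geq6$, which settles the three missing values. For $e=6$ we can take $\G=\langle13,27,30,32,42,48,50\rangle$. In this case
\begin{align*}
\Ap(\G)&=\{0,27,30,32,42,48,50,54,57,59,60,62,64\},\\
\ovI_\G&=(x_1,x_2,x_3)^3+(x_4,x_5,x_6)\mm,
\end{align*}
and $\rho(\G)=10+15=25$.
\end{example}

\begin{remark}\label{RemarkExceptions}
Theorem \ref{TheoremCriterion} does not cover the pairs with $e\leq11$ and $\binom{e+2}{2}\leq m\leq133$. For these pairs we have $m-e>\tau-\sigma$, and we expect that $\scR(e,m)<\scC(e,m)$, but we have not proved it for all of them. The inequalities \eqref{EqFirst} and \eqref{EqSecond} rule out many of these pairs. Others, such as $(4,21)$ and $(11,133)$, satisfy both inequalities and would need a finer count or a direct enumeration.
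\end{remark}

\section{The order of magnitude}\label{SectionOrder}

We prove Theorem \ref{TheoremOrder} by applying Lemma \ref{LemmaRealization} to partly random residues. A few light variables make every class appear in low degree, and this turns most products of the random variables into minimal generators.

\begin{lemma}\label{LemmaRandom}
Let $h,n\geq1$ and $b=(h+1)\lceil m^{1/(h+1)}\rceil$. Assume that
$$
n+b\leq e,\qquad\binom{n+b+h}{h}\leq\frac{m}{2h+2},
$$
and that either $h=1$ or $e\leq\frac m2$. Then $\scR(e,m)\geq\frac12\binom{n}{h+1}$.
\end{lemma}

\begin{proof}
Let $q=\lceil m^{1/(h+1)}\rceil$, and let $D$ be the set of nonzero classes of the integers $dq^i$ with $1\leq d<q$ and $0\leq i\leq h$. Then $|D|\leq b$, and every class is a sum of at most $h+1$ elements of $D$. Take one variable of the first kind for each element of $D$. Take $n$ variables of the second kind, with independent and uniformly distributed classes. Let $M$ be the set of monomials of degree at most $h$ in all these variables, so $|M|\leq\frac{m}{2h+2}$.

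Let $u$ be a product of $h+1$ distinct variables of the second kind. We call $u$ \emph{good} if each of its divisors of degree $h$ is the only element of $M$ in its class. If $v$ is such a divisor and $v'\in M\setminus\{v\}$, then some variable divides $v$ exactly once and does not divide $v'$. So $v$ and $v'$ have the same class with probability $\frac1m$. Thus $u$ fails to be good with probability at most $(h+1)|M|/m\leq\frac12$. Fix an outcome with at least $\frac12\binom{n}{h+1}$ good monomials.

Discard the variables of the second kind that divide no good monomial, and shrink $M$ accordingly. The remaining variables have distinct nonzero classes. Indeed, suppose that $x$ divides a divisor $v$ of degree $h$ of a good monomial, and that $x'\neq x$ is a variable or $1$ with the same class as $x$. Then $vx'/x\in M$ has the same class as $v$, which is impossible.

Now add variables of the third kind until there are $e$ variables in total. Give them distinct classes, different from those of the elements of $M$. This can be done because $e<m$ if $h=1$, and because $|M|+e\leq m$ otherwise.

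Choose weights that are linearly independent over $\mathbb Q$ and very close to $1-\frac{1}{2h+2}$, $1$ and $h+\frac14$ for the three kinds, respectively. Each class then has a unique lightest monomial, and we let $\Delta$ be the set of these monomials. Up to an arbitrarily small error, the elements of $M$ have weight at most $h$, the variables of the third kind have weight $h+\frac14$, and all other monomials have weight at least $h+\frac12$. Moreover, the variables of the first two kinds are lighter than all monomials of degree at least $2$.

It follows that $\Delta$ contains all the variables, and all divisors of degree $h$ of the good monomials. A good monomial has weight close to $h+1$, while its class contains a product of at most $h+1$ variables of the first kind, which is lighter. So every good monomial is a minimal generator of the ideal $J$ of Lemma \ref{LemmaRealization}.
\end{proof}

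\begin{proof}[Proof of Theorem \ref{TheoremOrder}]
All implied constants depend only on $r$. By \eqref{EqK} we have $k\leq(r!\,m)^{1/r}$ and $s^{\langle r\rangle}\leq\binom{k+r+1}{r+1}$, which gives the upper bound.

For the lower bound we may assume that $e$ is large, since this excludes only finitely many pairs. Note that $\frac{e^{r-1}}{(r-1)!}\leq m\leq(e+1)^r$. Let $\varepsilon>0$ be small in terms of $r$.

If $m^{1+1/r}\geq e^r$, then $m\geq e^{4/3}\geq2e$. Take $h=r$ and $n=\lfloor\varepsilon m^{1/r}\rfloor$. We have $b=o(m^{1/r})$, so the assumptions of Lemma \ref{LemmaRandom} hold. We obtain $\scR(e,m)\geq\frac12\binom{n}{r+1}$, which has order $m^{1+1/r}$.

If $m^{1+1/r}<e^r$, take $h=r-1$ and $n=\lfloor\varepsilon e\rfloor$. We have $b=O(m^{1/r})=o(e)$, and $m\geq\binom{e+2}{2}\geq2e$ when $h\geq2$, so Lemma \ref{LemmaRandom} applies again. We obtain $\scR(e,m)\geq\frac12\binom nr$, which has order $e^r$.
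\end{proof}

\end{document}
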